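# Crystallisation of attractive–repulsive particles on the line: Morse and power-convex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ground states of $N$ particles on a line, free or confined at a given density, with a pair potential that has a single well. We prove crystallisation for two classes of potentials, without assuming that nearest neighbours dominate. The first consists of strictly convex functions of a power of the distance. Here every equilibrium is the unique global minimiser, every infinite ground state is a lattice, and finite ground states converge to a lattice with a unique boundary layer. The second consists of Laplace transforms of measures with one change of sign, for which we prove a quantitative stability inequality. It contains all Morse potentials with positive integral, and so settles a case left open by Ventevogel and Nijboer in 1979. For both classes, this answers the question recorded by Blanc and Lewin of whether ground states converge to a lattice. Finally, we show that the condition on exponents behind the first class is sharp for uniqueness.

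## 1. Introduction

Atoms repel each other at short distances and attract each other at long ones. The crystallisation conjecture asserts that this competition produces periodic order at zero temperature, see the review [4]. Even on the line, one well in the potential is not enough: the particles may form clusters [15], and small oscillating perturbations can destroy periodicity altogether [11]. The task is therefore to find conditions on the potential which force order.

We consider the energy
$$
\mathcal E[x]=\sum_{1\le i<j\le N}V(x_j-x_i)\quad\text{on}\quad
\mathcal X_{N,L}=\{x_1\le\dots\le x_N:\ x_N-x_1\le L\},\qquad L\in(0,\infty].
$$
Take $L=\lambda N$ with $\lambda\in(0,\infty]$, where $\lambda=\infty$ is the free problem. Following [4], we ask whether minimisers $x^N$ satisfy
$$
\sum_{i=1}^N\delta_{x_i^N-\tau_N}\rightharpoonup\sum_{n\in\mathbb Z}\delta_{n\ell}\qquad\text{locally, as }N\to\infty,\tag{1.1}
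$$
for some spacing $\ell>0$ and translations $\tau_N$. The standard examples are the Lennard-Jones (or Mie) and Morse potentials,
$$
V_{\rm LJ}(r)=\frac{r^{-\alpha}}\alpha-\frac{r^{-\beta}}\beta\quad(\alpha>\beta>1),\qquad
V_{\rm M}(r)=e^{-\alpha r}-Ae^{-\beta r}\quad(\alpha>\beta>0,\ A>0).
$$

Ventevogel and Nijboer [15, 16] showed that equidistant configurations minimise the energy per particle for a class of potentials containing $V_{\rm LJ}$. Blanc and Lewin [4] point out that these works do not give (1.1), and list that convergence as an open problem. It was proved for the exponents $(12,6)$ by Gardner and Radin [9]. Jansen, König, Schmidt and Theil [12] extended this to small pressures and to potentials with a singular or hard core and decay faster than $r^{-2}$. Their hypotheses make the Hessian diagonally dominant, so that nearest neighbours control all others. See also [7] for stability under perturbation of the potential, and [14] for bounds on the possibly non-unique critical points of Lennard-Jones energies.

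For the Morse potential even the minimal energy per particle has remained open. As reported in [2], Ventevogel and Nijboer [16, p. 276] noted the difficulty of this case and claimed a solution only for two or three particles per period. Numerical evidence was given in [1].

We treat two classes of potentials, called *power-convex* and *Laplace*. Both contain $V_{\rm LJ}$ for all $\alpha>\beta>1$, and the second contains $V_{\rm M}$ whenever $\int_0^\infty V_{\rm M}>0$. We do not claim that they contain every potential considered in [15, 16].

In the power-convex case, the energy is not convex, but all its critical points are global minimisers. We prove this by applying Jensen's inequality along segments and using the stationarity condition to balance the terms. This technique is due to Calvez and Carrillo [5] and Calvez, Carrillo and Hoffmann [6], for aggregation–diffusion energies whose repulsive part is local. When the repulsion is non-local as well, one must show that each attractive bond can be split into a chain of repulsive ones. This is the role of Lemma 2.5.

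In the Laplace case we show that a suitably normalised excess energy for the potential $e^{-tr}$ increases with $t$. Laplace representations are a standard tool for lattice energies [2, 3], and the recursive structure of exponential interactions on the line goes back to Kac [13].

Section 2 contains the definitions, an overview of the results and two elementary tools. In Section 3 we prove the energy inequalities, and in Section 4 we pass to infinitely many particles. Section 5 discusses the limits of the two classes.

## 2. Preliminaries

### 2.1. Equilibria and Ground States

We write $f=-V'$ for the force, $x_{ij}=x_j-x_i$ for distances, and $g_k=x_{k+1}-x_k$ for gaps. A *chain* is an increasing family $(x_i)_{i\in I}$, with $I=\{1,\dots,N\}$, $\mathbb N$ or $\mathbb Z$, whose gaps are bounded away from zero. The *stress* across the $k$th gap is
$$
\sigma_k[x]=\sum_{i\le k<j}f(x_{ij}).
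$$
For finite chains, $\sigma_k=-\partial\mathcal E/\partial g_k$. The net force on an inner particle $k$ is $\sigma_{k-1}-\sigma_k$.

**Definition 2.1.** A chain is an **equilibrium with pressure $P$** if $\sigma_k=P$ for all $k$. It is an **equilibrium in $\mathcal X_{N,L}$** if moreover it lies in $\mathcal X_{N,L}$, $P\ge0$, and $P=0$ unless $x_{1N}=L$. A chain on $\mathbb Z$ is an **infinite ground state** if $\sum_{i<j}[V(y_{ij})-V(x_{ij})]\ge0$ for every chain $y$ that differs from $x$ at finitely many indices.

The lattice $s\mathbb Z$ is an equilibrium. Its energy per particle and its pressure are
$$
W(s)=\sum_{n\ge1}V(ns),\qquad p(s)=-W'(s)=\sum_{n\ge1}nf(ns).
$$

### 2.2. The Two Classes of Potentials

**Definition 2.2 (Two classes).**

**(P)** $V$ is **power-convex** if $V\in C^2(0,\infty)$, $V(0)=V(0+)=+\infty$, $V'(r_0)=0$ for some $r_0>0$, and for some $c>0$,
$$
\big(r^cV'(r)\big)'>0\qquad\text{for all }r>0.\tag{2.1}
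$$
Whenever chains are infinite or $N\to\infty$, we also assume, for some $\beta>1$,
$$
\lim_{r\to0}r^2f(r)=+\infty,\qquad |V(r)|+r|V'(r)|+r^2|V''(r)|\le Cr^{-\beta}\quad(r\ge1).\tag{G}
$$

**(L)** $V$ is in the **Laplace class** if $V(r)=\int_{(0,\infty)}e^{-tr}\,d\nu(t)$, with absolute convergence for $r>0$, and the Jordan decomposition $\nu=\nu_+-\nu_-$ has the following properties. For some $t_0>0$, the measure $\nu_-$ is concentrated on $(0,t_0]$ and $\nu_+$ on $[t_0,\infty)$, and
$$
0<\int t^{-1}d\nu_-<\int t^{-1}d\nu_+\le\infty.\tag{2.2}
$$
We put $V(0)=\nu((0,\infty))\in(-\infty,\infty]$.

Condition (2.1) says that $V$ is a strictly convex function of $r^{1-c}$, or of $\log r$ if $c=1$. It gives $f>0$ on $(0,r_0)$ and $f<0$ on $(r_0,\infty)$. For example, (P) and (G) hold for $V(r)=\Phi(r^{-\beta})$ with $\beta>1$, for any $\Phi\in C^2([0,\infty))$ which vanishes at $0$, has $\Phi''>0$ and has an interior minimum.

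Condition (2.2) says that $V$ has an attractive integrable tail and that $\int_0^\infty V>0$. For $V_{\rm M}$ it reads $A<\beta/\alpha$.

In both classes $V$ is bounded below, lower semicontinuous on $[0,\infty)$, and increasing for large $r$. In class (L), the last property holds because $e^{t_0r}f(r)=\int te^{(t_0-t)r}d\nu$ has a negative limit, possibly $-\infty$. Shortening a very long gap therefore lowers the energy, and minimisers in $\mathcal X_{N,L}$ exist. In class (P) they are equilibria in $\mathcal X_{N,L}$.

**Lemma 2.3 (Bounds on the Gaps).** *Assume (P) and (G). Every chain with gaps at least $\delta$ satisfies*
$$
\sigma_k\ge f(g_k)-C\delta^{-2},\tag{2.3}
$$
*where $C$ depends only on $V$. If $\sigma_k\ge0$, then $g_k\le r_0$.*

*Proof.* We have $f(r)\ge-C(1+r)^{-\beta-1}$ for all $r>0$. At most $n$ pairs with $j-i=n$ cross a given gap, and $\sum_nn(1+n\delta)^{-\beta-1}\le\delta^{-2}/(\beta-1)$. This gives (2.3). If $g_k>r_0$, all terms of $\sigma_k$ are negative. ∎

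For $\theta>0$ we set
$$
z(\theta)=\sum_{n\ge1}e^{-n\theta}=\frac1{e^\theta-1},\qquad S(\theta)=-z'(\theta)=z(1+z)=\frac1{4\sinh^2(\theta/2)}.
$$

**Lemma 2.4 (The Optimal Spacing).** *Assume (P) and (G), or (L). There is $\ell_*>0$ such that $p>0$ on $(0,\ell_*)$ and $p<0$ on $(\ell_*,\infty)$. In the first case, $p:(0,\ell_*]\to[0,\infty)$ is a decreasing bijection.*

*Proof.* Under (P) and (G), the function $s^cp(s)=\sum_nn^{1-c}(ns)^cf(ns)$ is continuous and strictly decreasing. Moreover $p(s)<0$ for $s>r_0$, and $p(0+)=\infty$ by (2.3). The claims follow.

Under (L) we have $p(s)=\int tS(ts)\,d\nu$, so
$$
\frac{p(s)}{S(t_0s)}=\int t\,\frac{\sinh^2(t_0s/2)}{\sinh^2(ts/2)}\,d\nu(t).\tag{2.4}
$$
Since $\theta\coth\theta$ is increasing, the integrand increases with $s$ if $t<t_0$ and decreases if $t>t_0$. The measures $\nu_\pm$ are non-zero and mutually singular, so they are not both concentrated at $t_0$. Hence (2.4) is strictly decreasing. Its limit at $0$ is $t_0^2\int t^{-1}d\nu>0$. Its limit at infinity is $-\infty$ if $\nu_-((0,t_0))>0$, and $-t_0\nu_-(\{t_0\})<0$ otherwise. ∎

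The table summarises our results. In it, $L=\lambda N$ and $\ell=\min\{\lambda,\ell_*\}$.

| | Power-convex potentials | Laplace class |
|---|---|---|
| **Finite $N$** | Exactly one equilibrium, the minimiser (Corollary 3.4). | The excess energy controls the distance to the lattice (Theorem 3.6). |
| **Infinite systems** | The ground states are the lattices with spacing at most $\ell_*$ (Theorem 4.2). | Lattices are the only periodic minimisers (Corollary 3.8). |
| **$N\to\infty$** | (1.1) holds around every bulk particle, with a unique boundary layer (Theorem 4.3). | (1.1) holds, and all but $o(N)$ gaps are close to $\ell$ (Theorem 4.4). |

### 2.3. Triangle Inequalities and Exponential Sums

We call a family $(d_{ij})_{i<j}$ *subadditive* if $d_{ik}\le d_{ij}+d_{jk}$ whenever $i<j<k$.

**Lemma 2.5 (Splitting of Bonds).** *Let $\gamma_2,\dots,\gamma_N>0$ and let $(w_{ij})_{1\le i<j\le N}$ be real numbers such that*

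*(a) $\sum_{i\le k<j}w_{ij}=0$ for $1\le k<N$;*

*(b) for each $i$, the ratio $w_{ij}/\gamma_j$ is non-increasing in $j>i$.*

*Then $\sum_{i<j}w_{ij}d_{ij}\ge0$ for every subadditive $d$.*

*Proof.* We use induction on $N$. For $N=2$, (a) gives $w_{12}=0$. For $N\ge3$, put
$$
\Gamma=\sum_{j\ge2}\gamma_j,\qquad \omega_{jk}=\frac{\gamma_kw_{1j}-\gamma_jw_{1k}}\Gamma,\qquad w'_{jk}=w_{jk}-\omega_{jk}.
$$
The matrix $\omega$ is antisymmetric, and $\omega_{jk}\ge0$ for $2\le j<k$ by (b). Condition (a) for the first gap gives $\sum_{k\ge2}\omega_{jk}=w_{1j}$. Hence, for every family $d$,
$$
\sum_{i<j}w_{ij}d_{ij}=\sum_{2\le j<k}\omega_{jk}\,(d_{1j}+d_{jk}-d_{1k})+\sum_{2\le j<k}w'_{jk}d_{jk}.\tag{2.5}
$$
The first sum on the right is non-negative for subadditive $d$. It vanishes for $d_{ij}=\mathbf 1_{\{i\le l<j\}}$, so $w'$ satisfies (a) on $\{2,\dots,N\}$. It also satisfies (b), because
$$
\frac{w'_{jk}}{\gamma_k}=\frac{w_{jk}}{\gamma_k}+\frac{\gamma_j}{\Gamma}\,\frac{w_{1k}}{\gamma_k}-\frac{w_{1j}}\Gamma .
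$$
By induction, the second sum in (2.5) is non-negative. ∎

The second tool involves the function
$$
q(u)=u(1+u)\log(1+1/u),\qquad q(0)=0.
$$
At $u=z(\theta)$ we have $\log(1+1/u)=\theta$ and $1+2u=\coth(\theta/2)$, so that
$$
q(z)=\theta S(\theta),\qquad q'(z)=\theta\coth(\theta/2)-1,\qquad q''(z)=2(\theta-\sinh\theta)<0.\tag{2.6}
$$

**Lemma 2.6 (Exponential Sums).** *For $x_1\le\dots\le x_N$, let $u_i=\sum_{k<i}e^{-x_{ki}}$ and $v_i=\sum_{j>i}e^{-x_{ij}}$. Then*
$$
\sum_{i<j}x_{ij}e^{-x_{ij}}\le\frac12\sum_{i=1}^N\big[q(u_i)+q(v_i)\big].
$$

*Proof.* We have $u_1=v_N=0$ and
$$
u_{k+1}=(1+u_k)e^{-g_k},\qquad v_k=(1+v_{k+1})e^{-g_k}.\tag{2.7}
$$
Therefore
$$
\sum_{i\le k<j}e^{-x_{ij}}=(1+u_k)v_k=u_{k+1}(1+v_{k+1}),\qquad 2g_k=\log\frac{1+u_k}{v_k}+\log\frac{1+v_{k+1}}{u_{k+1}}.
$$
Multiply these two identities and sum over $k$. With the convention $0\log0=0$, we get
$$
2\sum_{i<j}x_{ij}e^{-x_{ij}}=\sum_{i=1}^NG(u_i,v_i),\qquad G(u,v)=(1+u)v\log\frac{1+u}v+u(1+v)\log\frac{1+v}u.
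$$
Let $H(u)=(1+u)\log(1+u)-u\log u$. Comparing the coefficients of the four logarithms shows that
$$
G(u,v)=q(u)+q(v)-(u-v)\big(H(u)-H(v)\big).
$$
Since $H$ is increasing, $G(u,v)\le q(u)+q(v)$. ∎

## 3. Energy Inequalities

### 3.1. Power-Convex Case

Throughout this subsection we assume (P). For $u,r,s>0$ we define
$$
\varphi(u)=\int_1^u(1-\rho^{-c})\,d\rho,\qquad D(r,s)=\int_r^s\big[\rho^cV'(\rho)-r^cV'(r)\big]\rho^{-c}\,d\rho.
$$
The function $\varphi$ is convex and non-negative. By (2.1), $D(r,s)>0$ for $r\ne s$, and $D(r,s)\ge\kappa(r-s)^2$ with $\kappa>0$ when $r,s$ range over a compact subset of $(0,\infty)$.

**Theorem 3.1 (Equilibria are Minimisers).** *Let $x$ be an equilibrium of $N$ particles with pressure $P\ge0$. Then every chain $y$ of $N$ particles satisfies*
$$
\mathcal E[y]+Py_{1N}\ \ge\ \mathcal E[x]+Px_{1N}+\sum_{i<j}D(x_{ij},y_{ij}).\tag{3.1}
$$

We need two lemmas. The first concerns a single bond.

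**Lemma 3.2.** *For $r,s>0$,*
$$
V(s)-V(r)+f(r)(s-r)=D(r,s)+f(r)\,r\varphi(s/r).\tag{3.2}
$$
*For any two chains $x,y$, the family $d_{ij}=x_{ij}\varphi(y_{ij}/x_{ij})$ is non-negative and subadditive.*

*Proof.* By definition, $D(r,s)=V(s)-V(r)+f(r)\,r\int_1^{s/r}\rho^{-c}d\rho$, which is (3.2). For $i<j<k$, the ratio $y_{ik}/x_{ik}$ is the average of $y_{ij}/x_{ij}$ and $y_{jk}/x_{jk}$ with weights proportional to $x_{ij}$ and $x_{jk}$. Subadditivity is thus Jensen's inequality for $\varphi$. ∎

The last term of (3.2) has the wrong sign for attractive bonds. The second lemma shows that, at equilibrium, the repulsive bonds compensate for this. We include infinite chains for later use.

**Lemma 3.3.** *Let $x$ be an equilibrium on $I$ with pressure $P\ge0$, and assume (G) if $I$ is infinite. If $d$ is non-negative and subadditive, with finitely many non-zero entries, then $\sum_{i<j}f(x_{ij})d_{ij}\ge0$.*

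*Proof.* Let $t=c/r_0$. Since $f$ has the sign of $r_0-r$, we have $tf(r)\le cf(r)/r$. By (2.1), $f'+tf<0$, so $e^{tr}f(r)$ is decreasing.

Let $i_0=\min I$ if this exists, and otherwise take $i_0$ so small that $d_{ij}=0$ for $i\le i_0$. Likewise, let $i_1=\max I$ if this exists, and otherwise take $i_1>i_0$ so large that $d_{ij}=0$ for $j\ge i_1$. Partition $I$ into the blocks
$$
B_{i_0}=I\cap(-\infty,i_0],\qquad B_{i_1}=I\cap[i_1,\infty),\qquad B_i=\{i\}\quad(i_0<i<i_1).
$$
For $i_0\le i<j\le i_1$, set
$$
\gamma_j=\sum_{j'\in B_j}e^{-tx_{j'}},\qquad w_{ij}=\sum_{i'\in B_i}\sum_{j'\in B_j}f(x_{i'j'})-P\,\mathbf 1_{\{(i,j)=(i_0,i_1)\}}.
$$
These sums converge absolutely. Condition (a) of Lemma 2.5 is the equation $\sigma_k=P$.

To check (b), fix $i$. The sequence
$$
F_{j'}=e^{tx_{j'}}\sum_{i'\in B_i}f(x_{i'j'})=\sum_{i'\in B_i}e^{tx_{i'}}\,e^{tx_{i'j'}}f(x_{i'j'})
$$
decreases in $j'>i$. Apart from the pressure term, $w_{ij}/\gamma_j$ is a weighted average of $F$ over $B_j$. The pressure term only lowers the last ratio, so (b) holds. Lemma 2.5 now gives $\sum f(x_{ij})d_{ij}\ge Pd_{i_0i_1}\ge0$. ∎

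*Proof of Theorem 3.1.* Writing distances as sums of gaps, we find
$$
\sum_{i<j}f(x_{ij})(y_{ij}-x_{ij})=\sum_k\sigma_k[x]\,(y_{k,k+1}-x_{k,k+1})=P(y_{1N}-x_{1N}).\tag{3.3}
$$
Now sum (3.2) over all pairs, with $r=x_{ij}$ and $s=y_{ij}$. The sum of the last terms is non-negative by Lemmas 3.2 and 3.3. ∎

**Corollary 3.4 (Uniqueness).** *For all $N\ge2$ and $L\in(0,\infty]$, there is exactly one equilibrium in $\mathcal X_{N,L}$ up to translation, and it is the minimiser. It satisfies $g_k=g_{N-k}$, and the Hessian of $\mathcal E$ in the gap variables is positive definite there.*

*Proof.* If $x$ is an equilibrium in $\mathcal X_{N,L}$ and $y\in\mathcal X_{N,L}$, then $Py_{1N}\le Px_{1N}$. By (3.1), $\mathcal E[y]>\mathcal E[x]$ unless $y$ is a translate of $x$. Symmetry follows by reflection. The statement on the Hessian follows from (3.1) and the quadratic lower bound on $D$. ∎

**Remark 3.5 (Long Range and Unequal Particles).** No decay of $V$ was used for finite chains. The proof also applies to $\sum m_im_jV(x_{ij})$ with $m_i>0$, on taking $\gamma_j=m_je^{-tx_j}$. It then gives exactly one equilibrium for each ordering of the particles.

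### 3.2. Laplace Case

**Theorem 3.6 (Stability of the Lattice).** *Assume (L). Let $\lambda\in(0,\infty]$ and $\ell=\min\{\lambda,\ell_*\}$. There is $C>0$, depending only on $V$ and $\lambda$, such that for all $N\ge2$ and $x\in\mathcal X_{N,\lambda N}$,*
$$
\mathcal E[x]\ \ge\ NW(\ell)+\frac1C\sum_{k=1}^{N-1}\min\{1,(g_k-\ell)^2\}-C.\tag{3.4}
$$

The proof compares the exponential potentials with one another. We divide the excess energy for $e^{-tr}$ by the pressure that this potential exerts in the lattice:
$$
Z(t)=\sum_{i<j}e^{-tx_{ij}},\qquad Q(t)=\frac{Z(t)-Nz(t\ell)}{tS(t\ell)}.
$$

**Lemma 3.7 (Monotonicity).** *For any $x_1\le\dots\le x_N$, the function $Q$ is non-decreasing. For each compact interval $J\subset(0,\infty)$, there is $C>0$, depending only on $J$ and $\ell$, such that*
$$
Q'(t)\ge\frac1C\sum_k\min\{1,(g_k-\ell)^2\}\qquad\text{for }t\in J.
$$

*Proof.* Put $\theta=t\ell$, $z=z(\theta)$ and $S=S(\theta)$. Since $S'/S=-\coth(\theta/2)$, differentiation and (2.6) give
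$$
t^2S\,Q'(t)=Nq(z)+q'(z)\,(Z-Nz)-\sum_{i<j}tx_{ij}e^{-tx_{ij}}.
$$
Apply Lemma 2.6 to the points $tx_i$, noting that $\sum u_i=\sum v_i=Z$. With $B(u)=q(z)+q'(z)(u-z)-q(u)$, we obtain
$$
t^2S\,Q'(t)\ge\frac12\sum_{i=1}^N\big[B(u_i)+B(v_i)\big].
$$
Since $q$ is concave, $B\ge0$, and so $Q'\ge0$.

For $t\in J$, the number $z$ stays in a compact subset of $(0,\infty)$. As $q''<0$, we have $B(u)\ge C^{-1}\min\{1,(u-z)^2\}$. By (2.7),
$$
t(g_k-\ell)=\log\frac{1+u_k}{1+z}-\log\frac{u_{k+1}}z .
$$
If $u_k$ and $u_{k+1}$ are both within $z/2$ of $z$, this gives $|g_k-\ell|\le C(|u_k-z|+|u_{k+1}-z|)$. If not, $B(u_k)+B(u_{k+1})$ is bounded below by a positive constant. In both cases $\min\{1,(g_k-\ell)^2\}\le C[B(u_k)+B(u_{k+1})]$, and we sum over $k$. ∎

*Proof of Theorem 3.6.* We may assume $\mathcal E[x]<\infty$. The finite signed measure $d\mu=tS(t\ell)\,d\nu$ has total mass $p(\ell)\ge0$. It is non-positive to the left of $t_0$ and non-negative to the right. Since $Q$ is non-decreasing,
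$$
\mathcal E[x]-NW(\ell)=\int Q\,d\mu=p(\ell)\,Q(t_0)+\int|Q(t)-Q(t_0)|\,d|\mu|(t).\tag{3.5}
$$
The measure $|\mu|$ is not concentrated at $t_0$. So there is $t_1\ne t_0$ such that it gives positive mass $m$ to the points beyond $t_1$, as seen from $t_0$. Let $J$ be the interval between $t_0$ and $t_1$. The last integral in (3.5) is at least $m\int_JQ'$, which Lemma 3.7 bounds from below as required.

It remains to show that $p(\ell)Q(t_0)\ge-C$. If $p(\ell)>0$, then $\ell=\lambda$, and $\sum_{i=1}^{N-n}x_{i,i+n}\le nx_{1N}\le n\ell N$. As in Ventevogel's treatment of convex potentials [15], we estimate the $n$th neighbours together. The tangent to $e^{-t_0r}$ at $r=n\ell$ gives
$$
\sum_{i=1}^{N-n}e^{-t_0x_{i,i+n}}\ge e^{-t_0n\ell}\,(N-n-t_0\ell n^2).
$$
For $n\ge N$ the left side is empty and the right side is negative, so the inequality still holds. Summing over $n\ge1$ yields $Z(t_0)\ge Nz(t_0\ell)-C$. ∎

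**Corollary 3.8 (Periodic Configurations).** *Assume (L). Let $(x_i)_{i\in\mathbb Z}$ be non-decreasing, with $x_{i+M}=x_i+Ms$ for some $M\ge1$ and $s>0$. Put $\ell=\min\{s,\ell_*\}$. Then*
$$
\frac1M\sum_{i=1}^M\sum_{j>i}V(x_{ij})\ge W(\ell),
$$
*with equality only if all gaps equal $\ell$. Up to translation, $\ell_*\mathbb Z$ is therefore the only minimiser among all periodic configurations. For $s\le\ell_*$, the lattice $s\mathbb Z$ is the only minimiser among those of mean spacing $s$.*

*Proof.* Apply (3.4) with $\lambda=s$ to $x_1,\dots,x_{nM}$, divide by $nM$, and let $n\to\infty$. The energy per particle converges, because $|V(r)|\le\int e^{-tr}d|\nu|$ and this bound is decreasing and integrable at infinity. ∎

## 4. Large-Particle Asymptotics

### 4.1. Power-Convex Asymptotics

Throughout this subsection we assume (P) and (G).

#### 4.1.1. Infinite chains

For purely repulsive forces, the rigidity of infinite equilibria has been studied in [10] and [8]. Those arguments rely on the force being monotone. We use a localised form of Theorem 3.1 instead.

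**Proposition 4.1 (Rigidity).** *Let $I=\mathbb N$ or $\mathbb Z$. Two equilibria $x,y$ on $I$ with the same pressure $P\ge0$ differ by a translation.*

*Proof.* By Lemma 2.3, all gaps lie in some interval $[\delta,r_0]$. Set $e_k=x_{k,k+1}-y_{k,k+1}$, extended by zero outside $I$, and $h_{ij}=f(y_{ij})-f(x_{ij})$. For $k_0\in\mathbb Z$ and an integer $R\ge1$, define
$$
\eta_k=\Big(1-\frac{|k-k_0|}R\Big)_+,\qquad \eta_{ij}=\min_{i\le k<j}\eta_k,\qquad M_R=\sup_{k_0}\sum_{|k-k_0|<R}e_k^2<\infty .
$$
Adding (3.2) to the same identity with $r$ and $s$ exchanged gives
$$
h_{ij}(x_{ij}-y_{ij})=D(x_{ij},y_{ij})+D(y_{ij},x_{ij})+f(x_{ij})\,x_{ij}\varphi\Big(\frac{y_{ij}}{x_{ij}}\Big)+f(y_{ij})\,y_{ij}\varphi\Big(\frac{x_{ij}}{y_{ij}}\Big).
$$
Multiplication by $\eta_{ij}$ preserves non-negative subadditive families, since $\eta_{ik}\le\min\{\eta_{ij},\eta_{jk}\}$. We apply Lemma 3.3 to $x$ and to $y$, and keep only nearest neighbours in the $D$ terms:
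$$
\kappa\sum_k\eta_ke_k^2\le\sum_{i<j}\eta_{ij}h_{ij}\sum_{i\le k<j}e_k.\tag{4.1}
$$
The pressures agree, so $\sum_{i\le k<j}h_{ij}=0$ for each $k$. Multiplying by $\eta_ke_k$, summing and subtracting, we see that the right side of (4.1) equals
$$
-\sum_{i<j}h_{ij}\sum_{i\le k<j}(\eta_k-\eta_{ij})\,e_k.
$$
For $j-i=n$ and $i\le k<j$, we have
$$
|h_{ij}|\le Cn^{-\beta-2}\sum_{i\le l<j}|e_l|,\qquad 0\le\eta_k-\eta_{ij}\le\min\{1,n/R\}\,\mathbf 1_{\{|k-k_0|<R\}}.
$$
Fix $n$ and one of the $n^2$ pairs of offsets $(k-i,l-i)$. By the Cauchy–Schwarz inequality, the remaining sum of $|e_k||e_l|$ is at most $M_R$. Hence
$$
\kappa\sum_k\eta_ke_k^2\le C\varepsilon_RM_R,\qquad \varepsilon_R=\sum_{n\ge1}n^{-\beta}\min\{1,n/R\},
$$
and $\varepsilon_R\to0$ as $R\to\infty$. Three translates of $\eta$ add up to $1$ on $\{|k-k_0|<R\}$, so $\kappa M_R\le3C\varepsilon_RM_R$. Thus $M_R=0$ for large $R$. ∎

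**Theorem 4.2 (Infinite Ground States).** *For a chain $x$ on $\mathbb Z$, the following are equivalent:*

*(i) $x$ is an infinite ground state;*

*(ii) $x$ is an equilibrium with pressure $P\ge0$;*

*(iii) $x$ is a translate of $s\mathbb Z$ for some $s\le\ell_*$.*

*Proof.* Lemma 2.4 and Proposition 4.1 show that (ii) and (iii) are equivalent.

Assume (ii), and let $y$ differ from $x$ at finitely many indices. The family $d$ of Lemma 3.2 is bounded, and it vanishes unless $i$ or $j$ is one of these indices. So $\sum f(x_{ij})d_{ij}$ converges absolutely. The truncations $d_{ij}\mathbf 1_{\{-R\le i<j\le R\}}$ are subadditive, and Lemma 3.3 shows that the sum is non-negative. As in (3.3), $\sum f(x_{ij})(y_{ij}-x_{ij})=0$. Summing (3.2) gives (i).

Assume (i). Moving one particle at a time shows that $x$ is an equilibrium with some pressure $P\in\mathbb R$. To see that $P\ge0$, we open a crack. Let $0<\varepsilon\le\frac12\inf g_k$, and displace particle $i$ by $\xi_i=\varepsilon(n+1-i)$ for $1\le i\le n$, with $\xi_i=0$ otherwise. Write $\xi_{ij}=\xi_j-\xi_i$. Since $\sum f(x_{ij})\xi_{ij}=0$, the change of energy is $\sum_{i<j}T_{ij}$, where
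$$
T_{ij}=V(x_{ij}+\xi_{ij})-V(x_{ij})+f(x_{ij})\,\xi_{ij}.
$$
For $i\ge1$, Taylor's formula gives $|T_{ij}|\le C\varepsilon^2(j-i)^{-\beta}$, and $T_{ij}=0$ if $i>n$. These pairs contribute at most $C\varepsilon^2n$.

For $i\le0<j$, we have $|T_{ij}|\le Cn(j-i)^{-\beta-1}$, and $T_{ij}/n\to\varepsilon f(x_{ij})$ as $n\to\infty$. All other terms vanish. By dominated convergence, $0\le\varepsilon P+C\varepsilon^2$. Letting $\varepsilon\to0$ gives (ii). ∎

#### 4.1.2. Convergence of finite chains

**Theorem 4.3 (Crystallisation in the Power-Convex Case).** *Let $\lambda\in(0,\infty]$ and $\ell=\min\{\lambda,\ell_*\}$. Up to translation, there is exactly one equilibrium on $\mathbb N$ with pressure $p(\ell)$, and its gaps $\bar g_k$ tend to $\ell$. The gaps of the minimiser $x^N$ in $\mathcal X_{N,\lambda N}$ satisfy $g^N_k=g^N_{N-k}$ and*
$$
\lim_{N\to\infty}\ \max_{1\le k\le N/2}|g^N_k-\bar g_k|=0.\tag{4.2}
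$$
*In particular, (1.1) holds with $\tau_N=x^N_{k_N}$ whenever $k_N\to\infty$ and $N-k_N\to\infty$.*

*Proof.* Let $P_N$ be the pressure and $\delta_N\le r_0$ the smallest gap of $x^N$. If $P_N>0$, then $x^N_{1N}=\lambda N$, so some gap is at least $\lambda$. At most $(r_0/\delta_N)^2$ repulsive bonds cross this gap, and each carries a force of at most $\sup_{r\ge\lambda}f(r)$. Hence $P_N\le C\delta_N^{-2}$ in all cases.

By (2.3), $\delta_N^2f(\delta_N)\le C$. So (G) shows that $\delta_N$ is bounded away from zero, and then $P_N$ is bounded.

Take a subsequence along which $P_N$ converges. By Lemma 2.4, the limit is $p(\ell')$ for some $\ell'\le\ell_*$. Suppose that $k_N\to\infty$ and $N-k_N\to\infty$. By dominated convergence, every pointwise limit of $(g^N_{k_N+k})_k$ is the gap sequence of an equilibrium on $\mathbb Z$ with pressure $p(\ell')$. Proposition 4.1 therefore gives $g^N_{k_N}\to\ell'$.

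As $k_N$ was arbitrary and the gaps are bounded, $x^N_{1N}/N\to\ell'$. This gives $\ell'\le\lambda$. If $\ell'<\ell_*$, then $P_N>0$ for large $N$, and $\ell'=\lambda$. Thus $\ell'=\ell$, and the whole sequence $P_N$ converges to $p(\ell)$.

In the same way, every pointwise limit of $(g^N_k)_{k\ge1}$ defines an equilibrium on $\mathbb N$ with pressure $p(\ell)$. It is unique by Proposition 4.1, so $g^N_k\to\bar g_k$ for each $k$. Recentring this equilibrium at indices tending to infinity shows that $\bar g_k\to\ell$.

Finally, any sequence $k_N\le N/2$ has a subsequence which is constant or tends to infinity. In both cases $g^N_{k_N}-\bar g_{k_N}\to0$ along it, which proves (4.2). ∎

### 4.2. Laplace Asymptotics

**Theorem 4.4 (Crystallisation in the Laplace Case).** *Assume (L). Let $\lambda\in(0,\infty]$, $\ell=\min\{\lambda,\ell_*\}$, and*
$$
R_N=1+\sum_{n\ge1}\min\{n,N\}\,|V(n\ell)|=o(N).
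$$
*Every minimiser $x^N$ in $\mathcal X_{N,\lambda N}$ satisfies*
$$
\big|\mathcal E[x^N]-NW(\ell)\big|+\sum_k\min\{1,(g^N_k-\ell)^2\}\le CR_N,\tag{4.3}
$$
*and (1.1) holds for suitable $\tau_N$.*

*Proof.* The equidistant configuration with spacing $\ell$ is admissible, and its energy is $NW(\ell)-\sum_n\min\{n,N\}V(n\ell)$. Together with (3.4), this gives (4.3).

Choose integers $K_N\to\infty$ with $K_NR_N/N\to0$, and divide the chain into blocks of $2K_N$ gaps. On one of the blocks, the sum in (4.3) is $O(K_NR_N/N)$. Take for $\tau_N$ the position of the middle particle of that block. ∎

**Corollary 4.5 (The Morse Potential).** *Let $V=V_{\rm M}$.*

*(i) If $A<\beta/\alpha$, then Corollary 3.8 and (1.1) hold. For every $\varepsilon>0$, the number of gaps of $x^N$ with $|g_k^N-\ell|>\varepsilon$ is bounded independently of $N$.*

*(ii) If $A\ge\beta/\alpha$, no lattice minimises the energy per particle among periodic configurations, even at fixed density.*

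*Proof.* In case (i), $V$ is in class (L) and $R_N$ is bounded. In case (ii), the function (2.4) is still strictly decreasing, and its limit at $0$ is non-positive. So $p<0$ everywhere and $W$ is strictly increasing. Long blocks of a denser lattice, separated by empty intervals, then have a lower energy per particle than any given lattice, at the same mean density. ∎

## 5. Beyond the Two Classes

Suppose that $V$ has a single well at $r_0$, that (2.1) holds on $(0,r_0]$ with an exponent $c_1$, and that it holds on $[r_0,\infty)$ with an exponent $c_2>0$. If $c_1\ge c_2$, then (2.1) holds everywhere with $c=c_1$. Power-convexity thus means that the repulsion decays at least as fast as the attraction. This comparison cannot be relaxed in Corollary 3.4.

**Proposition 5.1 (Sharpness).** *For any $2<c_1<c_2$, there is a smooth potential as above, satisfying (G), with at least three equilibria in $\mathcal X_{3,\infty}$ up to translation.*

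*Proof.* Fix $c_1<a_1<a_2<c_2$ and $r_0=3/2$. Choose a smooth $f$ such that:

- $f(r)=r^{-a_1}$ for $r\le1.1$, and $f(r)=-(2/r)^{a_2}$ for $r\ge1.9$;
- $f(r_0)=0$ and $f'(r_0)<0$;
- $r^{a_1}f$ is non-increasing on $(0,r_0]$, and $r^{a_2}f$ is non-increasing on $[r_0,\infty)$.

Then $V(r)=\int_r^\infty f$ has the required shape. Three particles with equal gaps $s$ form an equilibrium with zero pressure if and only if $f(s)+f(2s)=0$. This function is positive for small $s$ and negative for large $s$. Near $s=1$ it equals $s^{-a_1}-s^{-a_2}$, which crosses zero upwards. It therefore has at least three zeros. ∎

Morse potentials are not power-convex, since their attraction decays faster than any power. We have not proved that their finite minimisers are unique, nor that (1.1) holds around every bulk particle. Whether Corollary 3.4 and Theorem 4.2 extend to the whole Laplace class remains open.
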